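\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf A short proof of the uniqueness theorem for the matrix Sturm-Liouville operator with general self-adjoint boundary conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

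\vspace{0.5cm}

{\bf Abstract.} Bondarenko proved that eigenvalues and weight matrices determine a matrix Sturm-Liouville operator with a potential of class $W_2^{-1}$, together with its separated self-adjoint boundary conditions. We give a short proof of this theorem in full generality. It needs no transformation operators, no asymptotic formulas, and no preliminary reconstruction of the boundary projectors. Two elementary upper bounds for solutions show that three blocks of the matrix of spectral mappings are independent of the spectral parameter. The rest is matrix algebra.

\medskip

{\bf Keywords:} inverse spectral problem; uniqueness theorem; matrix Sturm-Liouville operator; singular potential; Weyl matrix; energy estimate.

\medskip

{\bf AMS Mathematics Subject Classification (2020):} 34A55 34B20 34B24 34L40

\vspace{1cm}

\section{Introduction}

This paper deals with the recovery of the operator $-Y'' + Q(x) Y$ on a finite interval from its spectral data. The potential $Q$ is a Hermitian $(m \times m)$-matrix with entries in $W_2^{-1}(0, \pi)$, and the separated self-adjoint boundary conditions are arbitrary and unknown. This class includes Sturm-Liouville operators on compact graphs with commensurable edges (see \cite[Appendix]{Bond21}).

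Write $Q = \sigma'$, where $\sigma = \sigma^{\dagger} \in L_2((0, \pi); \mathbb C^{m \times m})$ and $\dagger$ stands for the conjugate transpose. Following \cite{SS99, Bond21}, we use the {\it quasi-derivative} $Y^{[1]} := Y' - \sigma Y$ and study the boundary value problem $L = L(\sigma, T_1, T_2, H_2)$:
\begin{gather} \label{eqv}
\ell Y := -(Y^{[1]})' - \sigma(x) Y^{[1]} - \sigma^2(x) Y = \la Y, \quad x \in (0, \pi), \\ \label{bc1}
V_1(Y) := T_1 Y^{[1]}(0) - T_1^{\perp} Y(0) = 0, \\ \label{bc2}
V_2(Y) := T_2 (Y^{[1]}(\pi) - H_2 Y(\pi)) - T_2^{\perp} Y(\pi) = 0.
\end{gather}
The matrices $T_1$, $T_2$ are orthogonal projectors in $\mathbb C^m$, $T_j^{\perp} := I - T_j$, and $H_2 = H_2^{\dagger} = T_2 H_2 T_2$. A solution $Y$ and its quasi-derivative are required to be absolutely continuous on $[0, \pi]$. A Robin term at $x = 0$ is omitted, because it can be absorbed into $\sigma$.

For $m = 1$, uniqueness theorems go back to Borg and Marchenko (see the monographs \cite{Mar86, FY01}). Bennewitz \cite{Ben01} found a very short proof that the Weyl function determines the potential. Scalar singular potentials were treated by Hryniv and Mykytyuk \cite{HM03} and by Eckhardt, Gesztesy, Nichols, and Teschl \cite{EGNT13}, among others. For matrix operators with boundary conditions of Dirichlet or Robin type, we refer to \cite{Yur06, MT10}.

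General boundary conditions are harder to handle by asymptotic methods, since even the leading terms depend on the relative position of $T_1$ and $T_2$. Chelkak and Matveenko \cite{CM13} analyzed this dependence and proved uniqueness for integrable potentials and fixed projectors. Xu \cite{Xu19} obtained uniqueness theorems for square-integrable potentials. On the half-line, Xu and Pan \cite{XP24} recovered the projector from the asymptotics of the Weyl matrix and then determined an integrable potential.

For the problem $L$, with singular potential and unknown projectors, the uniqueness theorem is due to Bondarenko \cite[Theorem~6.2]{Bond21}, and we know of no other proof in this generality. That proof starts with transformation operators and an explicit study of the case $\sigma = 0$. These lead to asymptotic formulas for the solutions, the eigenvalues, and the weight matrices. A separate algorithm then recovers $T_1$ and $T_2$. Once the projectors of two problems are known to agree, their solutions can be compared asymptotically. This shows that the first block row of the matrix of spectral mappings $P = [P_{jk}]_{j,k = 1,2}$ tends to $[I, 0]$, and Liouville's theorem applies.

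Our goal is to prove the same theorem (Theorem~\ref{thm:uniq} below) without this preparation. The main observation is that the limit of $P$ is not needed. The rough bound $O(|\la|^{1/2})$ already makes $P_{11}$, $P_{12}$, and $P_{22}$ independent of $\la$, and it holds whether or not the projectors agree. Since $P$ is symplectic and satisfies a linear differential equation, it must then be a constant matrix. Its values at $x = 0$ and $x = \pi$ give the boundary conditions. The asymptotic formulas and the Riesz-basis property obtained in \cite{Bond21} are of independent interest, and we neither use nor reprove them.

Several ingredients are borrowed. The matrix $P$ comes from the method of spectral mappings \cite{FY01, Yur06, Bond21}. As in \cite{Ben01}, the Phragm\'en-Lindel\"of principle lets us estimate the Weyl solution along rays only. Coefficients are read off from a $\la$-independent relation between solutions also in \cite[Theorem~3.4]{EGNT13}. The differential inequality for the tail of the energy in Lemma~\ref{lem:decay} is a device familiar from proofs of Saint-Venant's principle \cite{Tou65}. Apart from basic facts on linear differential systems, we quote only two textbook theorems on scalar analytic functions (Propositions~\ref{prop:Herg} and~\ref{prop:PL}).

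Section~2 defines the spectral data and collects the identities we need. Section~3 contains the two bounds for solutions. The uniqueness theorem is stated and proved in Section~4. Our notation is as follows:

\begin{itemize}
\item $\la = \rho^2$, where $\tau := \im \rho \ge 0$, and $Y^{[0]} := Y$.
\item $\| \cdot \|$ is the Euclidean norm of a vector or the operator norm of a matrix.
\item $G^*(\la) := (G(\overline{\la}))^{\dagger}$ for a matrix function $G$ of $\la$.
\item $C$ stands for positive constants that depend only on the coefficients of the problems.
\end{itemize}

\section{Structural properties}

This section defines the Weyl matrix and the weight matrices, with the same normalization as in \cite{Bond21}, and records some standard identities. Equation~\eqref{eqv} is equivalent to the system
\begin{equation} \label{sys}
\begin{bmatrix} Y \\ Y^{[1]} \end{bmatrix}' = A \begin{bmatrix} Y \\ Y^{[1]} \end{bmatrix}, \qquad
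A := \begin{bmatrix} \sigma & I \\ -\sigma^2 - \la I & -\sigma \end{bmatrix}.
\end{equation}
Its coefficients are integrable, so initial value problems have unique solutions, which are entire in $\la$. Define the matrix solutions $\vv(x, \la)$ and $\psi(x, \la)$ of \eqref{eqv} by
$$
F := \begin{bmatrix} \vv & \psi \\ \vv^{[1]} & \psi^{[1]} \end{bmatrix}, \qquad
F(0, \la) = \begin{bmatrix} T_1 & -T_1^{\perp} \\ T_1^{\perp} & T_1 \end{bmatrix},
$$
and put $V_1^{\perp}(Y) := T_1 Y(0) + T_1^{\perp} Y^{[1]}(0)$. Every vector solution has the form $Y = \vv b + \psi c$ with $b = V_1^{\perp}(Y)$ and $c = V_1(Y)$. In this notation,
\begin{equation} \label{left}
Y^{\dagger}(0) Y^{[1]}(0) = b^{\dagger} T_1 c - c^{\dagger} T_1^{\perp} b.
\end{equation}
At the other end, the condition $V_2(Y) = 0$ means that
\begin{equation} \label{right}
Y(\pi) \in \Ran T_2, \qquad T_2 Y^{[1]}(\pi) = H_2 Y(\pi).
\end{equation}

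\begin{lem} \label{lem:energy}
If a vector solution $Y$ of \eqref{eqv} satisfies $V_2(Y) = 0$, then, for $x \in [0, \pi]$,
\begin{equation} \label{energy}
\int_x^{\pi} \bigl( \| Y^{[1]} \|^2 - \la \| Y \|^2 \bigr) \, dt
= -Y^{\dagger}(x) Y^{[1]}(x) + Y^{\dagger}(\pi) H_2 Y(\pi) + \int_x^{\pi} \| \sigma Y \|^2 \, dt.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{sys}, $(Y^{\dagger} Y^{[1]})' = \| Y^{[1]} \|^2 - \la \| Y \|^2 - \| \sigma Y \|^2$. By \eqref{right}, $Y^{\dagger}(\pi) Y^{[1]}(\pi) = Y^{\dagger}(\pi) H_2 Y(\pi)$. It remains to integrate over $(x, \pi)$.
\end{proof}

Taking imaginary parts in \eqref{energy} at $x = 0$ and using \eqref{left}, we get
\begin{equation} \label{imag}
\im (c^{\dagger} b) = -\im \la \int_0^{\pi} \| Y \|^2 \, dt.
\end{equation}
The case $c = 0$ shows that the eigenvalues of $L$ are real. They are the zeros of the entire function $\det V_2(\vv)$, so they form a discrete set $\{ \la_n \}$. For any other $\la$, the vector solutions satisfying $V_2(Y) = 0$ are exactly the functions $Y = \Phi c$, $c \in \mathbb C^m$, where
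$$
\Phi(x, \la) := \psi(x, \la) + \vv(x, \la) M(\la), \qquad M(\la) := -(V_2(\vv))^{-1} V_2(\psi).
$$
Thus $V_1(\Phi) = I$, $V_2(\Phi) = 0$, and $V_1^{\perp}(\Phi) = M$. One calls $\Phi$ the {\it Weyl solution} and the meromorphic function $M$ the {\it Weyl matrix}. The {\it weight matrices} are
$$
\al_n := \Res_{\la = \la_n} M(\la),
$$
and the set of pairs $\{ (\la_n, \al_n) \}$ is the {\it spectral data} of $L$. In \cite{Bond21}, these pairs carry two indices and are repeated according to multiplicity. Equality of the data in that sense implies equality in ours.

For $Y = \Phi c$ we have $b = M c$, so \eqref{imag} becomes
\begin{equation} \label{imM}
\im (c^{\dagger} M(\la) c) = -\im \la \int_0^{\pi} \| \Phi(t, \la) c \|^2 \, dt, \quad c \in \mathbb C^m.
\end{equation}
In particular, $M$ is Hermitian on the real axis, and hence $M^* = M$.

Call a $(2m \times 2m)$-matrix function $G$ of $\la$ {\it symplectic} if $G^* \Omega G = \Omega$, where $\Omega := \left[\begin{smallmatrix} 0 & I \\ -I & 0 \end{smallmatrix}\right]$. Such functions form a group. In terms of $(m \times m)$-blocks, the definition reads
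\begin{equation} \label{inv}
G^{-1} = \begin{bmatrix} G_{22}^* & -G_{12}^* \\ -G_{21}^* & G_{11}^* \end{bmatrix}.
\end{equation}

\begin{lem} \label{lem:sympl}
For each $x \in [0, \pi]$, the fundamental matrices $F$ and
\begin{equation} \label{defW}
W := \begin{bmatrix} \vv & \Phi \\ \vv^{[1]} & \Phi^{[1]} \end{bmatrix} = F \begin{bmatrix} I & M \\ 0 & I \end{bmatrix}
\end{equation}
of system \eqref{sys} are symplectic.
\end{lem}

\begin{proof}
Since $A^* \Omega + \Omega A = 0$, the matrix $F^* \Omega F$ does not depend on $x$. At $x = 0$ it equals $\Omega$. The last factor in \eqref{defW} is symplectic because $M^* = M$.
\end{proof}

\section{Estimates}

Here we bound the growth of all solutions and show that the Weyl solution decays for large negative $\la$. With a vector solution $Y$ of \eqref{eqv} we associate the energy density
$$
E(x) := |\la| \, \| Y(x) \|^2 + \| Y^{[1]}(x) \|^2.
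$$

\begin{lem} \label{lem:growth}
For $|\la| \ge 1$ and $x, t \in [0, \pi]$, every vector solution satisfies
\begin{equation} \label{gron}
E(x) \le C e^{2 \tau |x - t|} E(t).
\end{equation}
In particular,
\begin{equation} \label{estphi}
\| \vv^{[\nu]}(x, \la) \| + \| \psi^{[\nu]}(x, \la) \| \le C |\rho|^{\nu} e^{\tau x}, \quad \nu = 0, 1.
\end{equation}
\end{lem}

\begin{proof}
We have $E = \| Z \|^2$, where
$$
Z := \begin{bmatrix} \rho Y \\ Y^{[1]} \end{bmatrix}, \qquad
Z' = \rho \Omega Z + \begin{bmatrix} \sigma & 0 \\ -\rho^{-1} \sigma^2 & -\sigma \end{bmatrix} Z.
$$
As $\Omega^{\dagger} = -\Omega$, it follows that $|E'| \le 2 (\tau + \| \sigma(x) \| + \| \sigma(x) \|^2) E$. Gronwall's inequality gives \eqref{gron}. For the columns of $\vv$ and $\psi$ we have $E(0) \le |\rho|^2$, which yields \eqref{estphi}.
\end{proof}

\begin{lem} \label{lem:decay}
For all sufficiently large $\tau$, the number $\la = -\tau^2$ is not an eigenvalue of $L$, and
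\begin{equation} \label{estPhi}
\| \Phi^{[\nu]}(x, -\tau^2) \| \le C \tau^{\nu} e^{-\tau x}, \quad x \in [0, \pi], \quad \nu = 0, 1.
\end{equation}
In particular, $\| M(-\tau^2) \| \le C \tau$.
\end{lem}

\begin{proof}
Let $\la = -\tau^2$, $\tau \ge 1$, and let $Y = \vv b + \psi c$ satisfy $V_2(Y) = 0$. The left-hand side of \eqref{energy} is then
$$
S(x) := \int_x^{\pi} E(t) \, dt.
$$
Suppose that $0 \le x \le \pi - 1/\tau$. Every $t \in [x, \pi]$ lies in a subinterval of $[x, \pi]$ of length $1/\tau$. By \eqref{gron}, $E(t)$ is at most a constant times the mean of $E$ over this subinterval. Hence
\begin{equation} \label{point}
\tau^2 \| Y(t) \|^2 \le E(t) \le C \tau S(x), \quad t \in [x, \pi].
\end{equation}
So the last two terms in \eqref{energy} add up to at most $C_0 \tau^{-1} S(x)$, where $C_0$ depends only on $\sigma$ and $H_2$. Therefore
\begin{equation} \label{ineq}
\Bigl( 1 - \frac{C_0}{\tau} \Bigr) S(x) \le |Y^{\dagger}(x) Y^{[1]}(x)| \le \frac{E(x)}{2 \tau} = -\frac{S'(x)}{2 \tau}.
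\end{equation}
Thus $S' \le -2 (\tau - C_0) S$, and so $S(x) \le C e^{-2 \tau x} S(0)$.

Now let $\tau \ge 2 C_0$. The first inequality in \eqref{ineq} at $x = 0$ and \eqref{left} give $S(0) \le 4 \| b \| \| c \|$. Moreover, $\| b \|^2 = \| V_1^{\perp}(Y) \|^2 \le E(0) \le C \tau S(0)$ by \eqref{point}. Consequently, $S(0) \le C \tau \| c \|^2$. Applying \eqref{point} with $x = \min \{ t, \pi - 1/\tau \}$, we obtain
$$
E(t) \le C \tau^2 e^{-2 \tau t} \| c \|^2, \quad t \in [0, \pi].
$$
If $c = 0$, then $Y = 0$, so $\la$ is not an eigenvalue. Hence $Y = \Phi c$ with arbitrary $c$, and \eqref{estPhi} follows. The bound for $M = V_1^{\perp}(\Phi)$ follows from \eqref{estPhi} at $x = 0$.
\end{proof}

\section{Inverse problem}

We now turn to the following question.

\begin{ip}
Recover the coefficients $\sigma$, $T_1$, $T_2$, $H_2$ of $L$ from the set $\{ (\la_n, \al_n) \}$.
\end{ip}

Let $\tilde L = L(\tilde \sigma, \tilde T_1, \tilde T_2, \tilde H_2)$ be a second problem of the form \eqref{eqv}--\eqref{bc2}. Everything that belongs to it is marked with a tilde, and quasi-derivatives of its solutions are formed with $\tilde \sigma$.

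\begin{thm}[Bondarenko \cite{Bond21}] \label{thm:uniq}
The problems $L$ and $\tilde L$ have the same spectral data if and only if
\begin{equation} \label{trans}
\sigma = \tilde \sigma + H \:\: \text{a.e. on } (0, \pi), \quad T_1 = \tilde T_1, \quad T_2 = \tilde T_2, \quad H_2 = \tilde H_2 - T_2 H T_2
\end{equation}
for a constant matrix $H$ such that
\begin{equation} \label{Hperp}
H = H^{\dagger} = T_1^{\perp} H T_1^{\perp}.
\end{equation}
In this case, $M(\la) - \tilde M(\la) \equiv H$.
\end{thm}

The two other uniqueness theorems of \cite{Bond21} are consequences of this one.

\begin{cor} \label{cor}
(i) The Weyl matrix determines $\sigma$, $T_1$, $T_2$, and $H_2$.

(ii) Let $Q = Q^{\dagger} \in L_1((0, \pi); \mathbb C^{m \times m})$ and $G_j = G_j^{\dagger} = T_j G_j T_j$, $j = 1, 2$. For the problem
$$
-Y'' + Q Y = \la Y, \quad T_1 (Y'(0) - G_1 Y(0)) - T_1^{\perp} Y(0) = T_2 (Y'(\pi) - G_2 Y(\pi)) - T_2^{\perp} Y(\pi) = 0,
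$$
define the spectral data by means of $V_1^{\perp}(Y) = T_1 Y(0) + T_1^{\perp} Y'(0)$. These data determine $Q$, $T_1$, $T_2$, $G_1$, and $G_2$.
\end{cor}

Indeed, in (i) we have $H = M - \tilde M = 0$. The problem in (ii) is $L$ with $\sigma(x) = G_1 + \int_0^x Q(t) \, dt$ and $H_2 = G_2 - T_2 \sigma(\pi) T_2$. For two such problems with equal data, \eqref{trans} gives $H = G_1 - \tilde G_1 = T_1 H T_1$, and this matrix vanishes by \eqref{Hperp}.

The proof of Theorem~\ref{thm:uniq} uses two classical facts. The first is the Herglotz representation in the meromorphic case (see \cite[Chapter~VII, \S 1]{Lev80} or \cite[Section~2]{GT00}). The second combines the Phragm\'en-Lindel\"of principle for a half-plane with Liouville's theorem (see \cite[Chapter~I, \S 14]{Lev80}).

\begin{prop} \label{prop:Herg}
Let $f$ be a scalar meromorphic function in $\mathbb C$ whose poles $\mu_n$ are real. Suppose that $f$ is real on the real axis and $\im f(\la) \le 0$ for $\im \la > 0$. Then
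$$
f(\la) = a_0 + a_1 \la + \sum_n \Bigl( \frac{1}{\la - \mu_n} + \frac{\mu_n}{1 + \mu_n^2} \Bigr) \Res_{\mu = \mu_n} f(\mu),
$$
where $a_0$, $a_1$ are real constants and the series converges absolutely.
\end{prop}

\begin{prop} \label{prop:PL}
An entire function of order less than one that is bounded on the real axis is constant.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Suppose that the spectral data coincide.

\smallskip

{\bf Step 1.} {\it The difference $M - \tilde M$ is constant.} Fix $c \in \mathbb C^m$. By \eqref{imM}, Proposition~\ref{prop:Herg} applies to $c^{\dagger} M c$ and to $c^{\dagger} \tilde M c$. The two series are the same, so $c^{\dagger} (M - \tilde M) c$ is a real polynomial in $\la$ of degree at most one. By Lemma~\ref{lem:decay}, it is $O(|\la|^{1/2})$ as $\la \to -\iy$, and hence constant. By polarization, $H := M - \tilde M$ is a constant Hermitian matrix.

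\smallskip

{\bf Step 2.} {\it Three blocks of the matrix of spectral mappings do not depend on $\la$.} This matrix is
\begin{equation} \label{defP}
P(x, \la) := W \tilde W^{-1} = F \begin{bmatrix} I & H \\ 0 & I \end{bmatrix} \tilde F^{-1}.
\end{equation}
It is symplectic by Lemma~\ref{lem:sympl}. The second expression shows that it is entire in $\la$ and absolutely continuous in $x$. By \eqref{inv}, the first expression gives
\begin{equation} \label{Pjk}
P_{jk} = (-1)^{k-1} \bigl( \vv^{[j-1]} (\tilde \Phi^{[2-k]})^* - \Phi^{[j-1]} (\tilde \vv^{[2-k]})^* \bigr), \quad j, k = 1, 2.
\end{equation}
The second gives the same formula with $\psi + \vv H$ and $\tilde \psi$ in place of $\Phi$ and $\tilde \Phi$.

Fix $x$ and let $j \le k$, so that each product in \eqref{Pjk} contains at most one quasi-derivative. The second version of \eqref{Pjk} and \eqref{estphi} yield $\| P_{jk} \| \le C |\rho| e^{2 \tau x}$ for $|\la| \ge 1$. Thus $P_{jk}$ has order at most $1/2$ and is $O(|\rho|)$ as $\la \to +\iy$. The first version, together with \eqref{estphi} and \eqref{estPhi}, shows that $P_{jk} = O(|\rho|)$ as $\la \to -\iy$ as well. Hence the entries of
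$$
\la^{-1} \bigl( P_{jk}(x, \la) - P_{jk}(x, 0) \bigr)
$$
are entire functions of order at most $1/2$ that tend to zero as $\la \to \pm \iy$. They vanish by Proposition~\ref{prop:PL}. So $P_{11}$, $P_{12}$, and $P_{22}$ depend only on $x$.

\smallskip

{\bf Step 3.} {\it The matrix $P$ is constant.} By \eqref{sys} and \eqref{defP}, $P' = A P - P \tilde A$. That is, for each $\la$ and almost every $x$,
\begin{align}
\label{P11} P_{11}' & = \sigma P_{11} + P_{21} - P_{11} \tilde \sigma + P_{12} (\tilde \sigma^2 + \la I), \\
\label{P12} P_{12}' & = \sigma P_{12} + P_{22} - P_{11} + P_{12} \tilde \sigma, \\
\label{P21} P_{21}' & = -(\sigma^2 + \la I) P_{11} - \sigma P_{21} - P_{21} \tilde \sigma + P_{22} (\tilde \sigma^2 + \la I), \\
\label{P22} P_{22}' & = -(\sigma^2 + \la I) P_{12} - \sigma P_{22} - P_{21} + P_{22} \tilde \sigma.
\end{align}
Subtract from \eqref{P11} the same equation at $\la = 0$. By Step~2 and continuity in $x$,
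$$
P_{21}(x, \la) = P_{21}(x, 0) - \la P_{12}(x).
$$
On the other hand, by \eqref{inv}, the lower right block of the product $P^{-1} P$ is
$$
P_{11}^* P_{22} - P_{21}^* P_{12} = I.
$$
The coefficient of $\la$ on the left is $P_{12}^{\dagger} P_{12}$. Therefore $P_{12} = 0$, and $D := P_{21}$ does not depend on $\la$ either.

Now \eqref{P12} gives $P_{11} = P_{22} =: U$. The sum and the difference of \eqref{P11} and \eqref{P22} give
\begin{equation} \label{UD}
U' = 0, \qquad D = U \tilde \sigma - \sigma U \quad \text{a.e. on } (0, \pi).
\end{equation}
Finally, \eqref{P21} becomes
$$
D' = -\sigma (\sigma U + D) + (U \tilde \sigma - D) \tilde \sigma = -\sigma U \tilde \sigma + \sigma U \tilde \sigma = 0.
$$
Thus $P = \left[\begin{smallmatrix} U & 0 \\ D & U \end{smallmatrix}\right]$ is a constant invertible matrix.

\smallskip

{\bf Step 4.} {\it The left endpoint.} From $W = P \tilde W$ we get $\vv = U \tilde \vv$, so $T_1 = U \tilde T_1$. Since $U$ is invertible, the orthogonal projectors $T_1$ and $\tilde T_1$ have the same kernel, and so they are equal. At $x = 0$, formula \eqref{defP} now reads
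$$
\begin{bmatrix} U & 0 \\ D & U \end{bmatrix} =
\begin{bmatrix} I - T_1 H T_1^{\perp} & T_1 H T_1 \\ -T_1^{\perp} H T_1^{\perp} & I + T_1^{\perp} H T_1 \end{bmatrix}.
$$
Hence $T_1 H T_1 = 0$ and $T_1 H T_1^{\perp} + T_1^{\perp} H T_1 = 0$, which proves \eqref{Hperp}. It follows that $U = I$ and $D = -H$. By \eqref{UD}, $\sigma = \tilde \sigma + H$ almost everywhere.

\smallskip

{\bf Step 5.} {\it The right endpoint.} Fix a non-real $\la$. The relation $W = P \tilde W$ gives $\Phi = \tilde \Phi$ and $\Phi^{[1]} = \tilde \Phi^{[1]} - H \Phi$. The functions $\Phi c$ are all the solutions that satisfy \eqref{right}, so their values at $\pi$ fill $\Ran T_2$. Thus $\Ran T_2 = \Ran \Phi(\pi, \la) = \Ran \tilde T_2$, that is, $T_2 = \tilde T_2$. Using \eqref{right} for both problems, we find
$$
H_2 \Phi(\pi, \la) = T_2 \Phi^{[1]}(\pi, \la) = (\tilde H_2 - T_2 H) \Phi(\pi, \la).
$$
Hence $H_2 T_2 = (\tilde H_2 - T_2 H) T_2$, which is the last relation in \eqref{trans}.

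\smallskip

Conversely, assume \eqref{trans} and \eqref{Hperp}. The quasi-derivative of $Y$ for $L$ is obtained from that for $\tilde L$ by subtracting $H Y$. Hence $\ell = \tilde \ell$, $V_1 = \tilde V_1$, and conditions \eqref{right} for the two problems are equivalent. So the eigenvalues and the Weyl solutions coincide. Since $T_1^{\perp} \Phi(0, \la) = -T_1^{\perp}$, we get $M = \tilde M - H \Phi(0, \la) = \tilde M + H$, and the weight matrices coincide too.
\end{proof}

\end{document}
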